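\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def \la{\lambda}
\def \Om{\Omega}
\def \tr{{\rm tr}}
\def \ee{{\rm e}}
\begin{document}
\baselineskip 18pt

\title{A finite integrability test for arbitrary Hamiltonian densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Taylor expansion of the $R$-matrix up to the order $2N^3-1$ is shown to
decide whether an arbitrary complex $N^2\times N^2$ Hamiltonian density comes
from a regular solution of the Yang-Baxter equation in difference form.
Neither Hermiticity nor diagonalizability is assumed. Densities whose first
obstruction appears only in the order $2\lfloor N^2/4\rfloor-3$ are
constructed. The necessary length of the expansion therefore grows at least
as $N^2$ and at most as $N^3$.
\end{abstract}

\section{Introduction}

We consider the Yang-Baxter equation in the braid form,
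\begin{equation}\label{ybe}
R_{12}(\la-\mu)R_{23}(\la)R_{12}(\mu)=R_{23}(\mu)R_{12}(\la)R_{23}(\la-\mu).
\end{equation}
Here $R(\la)$ acts in $V\otimes V$, where $V={\mathbb C}^N$ and $N\geq2$.
Subscripts indicate the tensor factors (sites) on which a matrix acts. We
write $I$ for the unit matrix of any size and $P$ for the flip of two sites.
A solution is regular if $R(0)=I$, so that
\begin{equation}\label{series}
R(\la)=\sum_{k\geq0}R^{[k]}\la^k,\qquad R^{[0]}=I,\qquad R^{[1]}=H.
\end{equation}
The matrix $H$ is the local Hamiltonian density. We call a given $H$
{\it integrable} if Eq.~(\ref{ybe}) has a solution (\ref{series})
holomorphic near zero.

For any formal series (\ref{series}) let the {\it defect} $Y_R(\la,\mu)$ be
the left side of (\ref{ybe}) minus the right side. Its order is the lowest
total degree of its nonzero terms, and $O(m)$ will stand for terms of degree
at least $m$. Put
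\begin{equation}
n(H)=\sup_R\,{\rm ord}\,Y_R,
\end{equation}
where $R$ runs over all series (\ref{series}) with the given $H$. Thus $n(H)$
is the first order in which Eq.~(\ref{ybe}) cannot be solved. The inequality
$n(H)>3$ is equivalent to the Reshetikhin condition \cite{KS}:
\begin{equation}\label{resh}
[H_{12}+H_{23},[H_{12},H_{23}]]=K_{23}-K_{12}\quad\mbox{for some matrix }K.
\end{equation}

The expansion (\ref{series}) was used to search for integrable chains in
\cite{Ken,ITA}. Bibikov \cite{Bib} developed it up to the sixth order and
applied it to $N=2$ (see also \cite{LPR}). He found that in this case
(\ref{resh}) is the only restriction. To prove integrability, however, he had
to exhibit each $R$-matrix in closed form. Zhang \cite{Zh} wrote down the
conditions of all orders and asked whether they follow from (\ref{resh}).

Hokkyo \cite{Hok} proved that for Hermitian chains (\ref{resh}) yields a
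commuting hierarchy of local charges. Building on this, Sanatani, Shiraishi
and Ishii \cite{SSI} proved that (\ref{resh}) implies integrability provided
the periodic Hamiltonian
\begin{equation}
{\cal H}_\ell=H_{12}+H_{23}+\dots+H_{\ell1}
\end{equation}
is diagonalizable for all sufficiently large $\ell$. This is the strongest
general result known to us. It does not cover chains with Jordan blocks, which
occur already in the list of \cite{Bib}. For these, Hilbert's basis theorem
shows that some finite order suffices for each $N$, but it does not say at
which order the calculation may be stopped.

We prove the following three statements.
\begin{enumerate}
\item {\it Every complex density $H$ is either integrable, or $n(H)$ is odd
and}
\begin{equation}\label{main}
n(H)\leq2N^3-1.
\end{equation}
{\it Integrability can be decided in $O(N^{13})$ arithmetic operations, and
in the integrable case $R(\la)$ can be chosen entire.}

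\item {\it Fix one length $\ell\geq5$. Let $\nu$ be the largest dimension of a
generalized eigenspace of ${\cal H}_\ell$ on which ${\cal H}_\ell$ is not
scalar, with $\nu=0$ if there is none. Then either $H$ is integrable or}
\begin{equation}\label{jordan}
n(H)\leq\max(3,\,2\nu-1).
\end{equation}

\item {\it For every $N\geq4$ there is a density with}
\begin{equation}\label{lower}
n(H)=2\lfloor N^2/4\rfloor-3.
\end{equation}
{\it Moreover, for every $N\geq2$ the set of integrable densities cannot be
defined by polynomial equations of degree less than $N$ in the entries of $H$.}
\end{enumerate}
The first statement turns the expansion method into a terminating algorithm
for every $H$. The case $\nu=0$ of the second contains the theorem of
\cite{SSI} and needs diagonalizability for a single length only. The third
shows that the exponent $3$ in (\ref{main}) cannot be lowered below $2$.

The paper is arranged as follows. In Sect.~2 we describe the first
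obstruction in the Taylor expansion. In Sect.~3 we show that it is always
visible in the commutator of transfer matrices on three sites. In Sect.~4 we
deduce (\ref{main}) and (\ref{jordan}) from a rank estimate and give the
algorithm. In Sect.~5 we construct the examples.

\section{The Taylor expansion and its first obstruction}

The facts collected in this section are essentially known. Formula
(\ref{lead}) and its derivation from four sites are taken from \cite{SSI},
and the inversion formula (\ref{pi}) from \cite{Ken,Bib}. We include proofs
because we need these facts without any assumption on $H$.

\subsection{The leading term of the defect}

Let $Y_R$ have finite order $n$. The linear terms of (\ref{ybe}) cancel, so
$n\geq2$. Denote by $y(u,v)$ the part of degree $n$ in $Y_R(u+v,v)$. The two
sides of (\ref{ybe}) have equal determinants for any $R$, and therefore
$\tr\,y=0$. Also $y(u,0)=0$.

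On four sites write $i_u$ for $R_{i,i+1}(u)$. Consider the move
\[
i_u\,(i+1)_{u+v}\,i_v\ \longrightarrow\ (i+1)_v\,i_{u+v}\,(i+1)_u
\]
inside a product of such factors. Up to $O(n+1)$ it subtracts from the product
the matrix $y(u,v)$ placed on the sites $i,i+1,i+2$. Four moves, together with
interchanges of the commuting factors $1$ and $3$, turn
\[
1_u\,2_{u+v}\,1_v\,3_{u+v+w}\,2_{v+w}\,1_w\quad\mbox{into}\quad
3_w\,2_{v+w}\,3_v\,1_{u+v+w}\,2_{u+v}\,3_u .
\]
This can be done in two ways, both with $i=1,2,1,2$. In the first the pairs of
arguments are $(u,v)$, $(u,v+w)$, $(u+v,w)$, $(v,w)$. In the second they are
the same pairs in the reverse order. Comparing the results we get
$\Delta_{123}=\Delta_{234}$ for
\[
\Delta=y(u,v)+y(u+v,w)-y(v,w)-y(u,v+w).
\]
Hence $\Delta$ is scalar. It is also traceless, so $\Delta=0$.

By homogeneity $\partial_vy(u,0)=nu^{n-1}\Om$ with a constant matrix $\Om$.
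Differentiating $\Delta=0$ in $w$ at $w=0$ gives
$\partial_vy(u,v)=n((u+v)^{n-1}-v^{n-1})\Om$. After integration we obtain
\begin{equation}\label{lead}
Y_R=p_n\Om+O(n+1),\qquad p_n=\la^n-\mu^n-(\la-\mu)^n,\qquad\Om\neq0.
\end{equation}

The derivative $S_R(\la)=\partial_\mu Y_R(\la,0)$ is the defect of the
Sutherland equation \cite{Sut}:
\begin{equation}\label{S}
S_R=R_{12}R'_{23}-R'_{12}R_{23}+R_{12}R_{23}H_{12}-H_{23}R_{12}R_{23}.
\end{equation}
According to (\ref{lead}),
\begin{equation}\label{Slead}
S_R=n\la^{n-1}\Om+O(n).
\end{equation}
So $n$ and $\Om$ can be read off from $S_R$, and $S_R=0$ implies $Y_R=0$.

\subsection{Removable and unremovable defects}

We call a three-site matrix {\it telescopic} if it has the form
$F_{23}-F_{12}$. For a three-site matrix $Z$ let $\pi(Z)$ be the traceless part
of $N^{-1}\tr_1Z+N^{-2}(\tr_1\tr_2Z)\otimes I$. Taking the partial traces
gives
\begin{equation}\label{pi}
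\pi(F_{23}-F_{12})=F-N^{-2}(\tr F)I.
\end{equation}
In particular, a nonzero matrix annihilated by $\pi$ is not telescopic.

Let $R$ satisfy (\ref{lead}), and suppose that another series $\tilde R$ with
the same $H$ has a defect of order greater than $n$. Multiplying $\tilde R$ by
a scalar series $1+O(2)$ we may assume $\tr\tilde R=\tr R$. Then
$\tilde R-R=\la^kF+O(k+1)$ with $k\geq2$ and a traceless $F\neq0$, and
\[
Y_{\tilde R}-Y_R=p_k(F_{23}-F_{12})+O(k+1).
\]
The displayed term is nonzero by (\ref{pi}). On the other hand the left side is
$-p_n\Om+O(n+1)$. Hence $k=n$ and $\Om$ is telescopic. We have proved that
\begin{equation}\label{crit}
n(H)=n\quad\mbox{whenever the matrix $\Om$ in (\ref{lead}) is not telescopic.}
\end{equation}

\subsection{The optimal series}

Given $H$, consider the differential equation
\begin{equation}\label{ode}
\pi(S_R)+N^{-2}\tr(R'-H)\,I=0,\qquad R(0)=I,
\end{equation}
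with $S_R$ defined by (\ref{S}). It is an inhomogeneous linear system for $R'$,
and at $R=I$ it reads $R'-H=0$ by (\ref{pi}). So it can be solved for $R'$ near
$R=I$. By Cauchy's theorem it has a unique solution $R_H(\la)$ holomorphic near
zero, and $R_H'(0)=H$.

The traceless part of (\ref{ode}) is $\pi(S_R)=0$. If the defect of $R_H$ is
nonzero, then (\ref{Slead}) gives $\pi(\Om)=0$, so $\Om$ is not telescopic.
In view of (\ref{crit}) there are exactly two possibilities:
\begin{enumerate}
\item $R_H$ solves (\ref{ybe}), and $H$ is integrable.
\item $n=n(H)$ is finite, and $R_H$ satisfies (\ref{lead}) with a
non-telescopic $\Om$.
\end{enumerate}

In the first case the solution extends to the whole plane. Put
$\rho=N^2R_H/\tr R_H$. By (\ref{ybe}) the matrix $G=\rho(2\la)$ satisfies
\[
\pi\big(\rho_{12}(\la)G_{23}\rho_{12}(\la)-\rho_{23}(\la)G_{12}\rho_{23}(\la)\big)
+N^{-2}(\tr G)I=I.
\]
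At $\rho=I$ the left side equals $G$. Cramer's rule therefore gives
$\rho(2\la)=\Psi(\rho(\la))$ with a rational map $\Psi$ regular at $I$. This
formula doubles the radius of any disc around zero in which $\rho$ is
meromorphic, so $\rho$ is meromorphic in ${\mathbb C}$. Multiplying it by an
entire scalar function which cancels the poles and has the expansion
$1+\la N^{-2}\tr H+O(2)$, we get an entire solution with the density $H$.

\section{Transfer matrices of short chains}

In this section $R$ satisfies (\ref{lead}). We repeat Baxter's proof of the
commutativity of transfer matrices \cite{Bax}, keeping track of the defect.
The purpose is to obtain a relation which contains $\Om$ but does not contain
$R(\la-\mu)$.

Put $L(\la)=R(\la)P$ and
\[
M=L_{13}(\la)L_{23}(\mu),\qquad\tilde M=L_{23}(\mu)L_{13}(\la),\qquad
G=L_{12}(\la-\mu).
\]
Moving the flips to the right we find $GM-\tilde MG=Y_RP_{13}$. Since
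$\tilde MG=P_{13}+O(1)$, it follows that
\begin{equation}\label{conj}
GMG^{-1}=\big(I+p_n\Om+O(n+1)\big)\tilde M.
\end{equation}

For a three-site matrix $Z$ and an $N\times N$ matrix $e$ let
$Z[e]=\tr_3\big(Z(I\otimes I\otimes e)\big)$. The value of $\tilde M$ at the
origin is $M_0=P_{23}P_{13}=P_{12}P_{23}$, and $M_0^{-1}=P_{12}P_{13}$. Hence
\begin{equation}\label{M0}
M_0[e]=P(I\otimes e),\qquad M_0^{-1}[e]=P(e\otimes I),\qquad
M_0[e]M_0[f]=e\otimes f.
\end{equation}
Writing $\Om=\sum a\otimes b\otimes c$, with the summation index suppressed,
we also have
\begin{equation}\label{var}
(\Om M_0)[e]=\sum(a\otimes b)M_0[ec],\qquad
(M_0^{-1}\Om)[e]=\sum M_0^{-1}[ce](a\otimes b).
\end{equation}

\subsection{The periodic chain}

For $\ell\geq3$ define, with an auxiliary site $0$,
\begin{equation}
t(\la)=\tr_0\,L_{01}(\la)\cdots L_{0\ell}(\la).
\end{equation}
As usual, $U=t(0)$ is the cyclic shift, it commutes with $t(\la)$, and
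$t'(0)={\cal H}_\ell U$. These properties follow from (\ref{series}) alone.

For any $N\times N$ matrices $e_1,\dots,e_\ell$ we have
\[
\tr\big(t(\la)t(\mu)\,(e_1\otimes\dots\otimes e_\ell)\big)
=\tr\big(M[e_1]\cdots M[e_\ell]\big).
\]
The product $t(\mu)t(\la)$ is expressed in the same way through $\tilde M$.
The right side does not change when $M$ is conjugated by $G$. So by
(\ref{conj}) the two expressions differ, up to $O(n+1)$, by $p_n$ times
\[
\sum_{j=1}^\ell\tr\big(M_0[e_1]\cdots(\Om M_0)[e_j]\cdots M_0[e_\ell]\big).
\]
Eqs.~(\ref{M0}) and (\ref{var}) give
$M_0[e]M_0[f](\Om M_0)[g]=\sum M_0[ea]M_0[fb]M_0[gc]$. The $j$-th term is
therefore $\tr\big(U^2(e_1\otimes\dots\otimes e_\ell)\Om_{j-2,j-1,j}\big)$,
with sites counted modulo $\ell$. Thus
\begin{equation}\label{tt}
[t(\la),t(\mu)]=p_n\Sigma_\ell(\Om)U^2+O(n+1),\qquad
\Sigma_\ell(\Om)=\sum_{j=1}^\ell\Om_{j,j+1,j+2}.
\end{equation}

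Clearly $\Sigma_\ell$ annihilates telescopic matrices. Conversely, let $\Om$
act only on the first $k$ sites, where $k=2$ or $3$. Then
\begin{equation}\label{ring}
\Sigma_\ell(\Om)=0\ \mbox{ for some }\ \ell\geq2k-1\quad\Longrightarrow\quad
\Om\mbox{ is telescopic.}
\end{equation}
To see this, expand $\Om$ in tensor products of a basis consisting of $I$ and
traceless matrices. Modulo telescopic matrices $I\otimes F$ may be replaced by
$F\otimes I$. So we may assume that every product other than $I$ begins with a
traceless factor. In a translate of such a product around the chain, the
initial site is the only one which carries a traceless factor and is preceded
by $k-1$ unit factors. All these translates are therefore linearly independent,
and all the coefficients vanish.

For a general $\Om$ this argument requires five sites. Three sites will be
enough if we use a second transfer matrix as well.

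\subsection{The chain with one dual site}

Let $\bar L(\la)$ be the matrix $L(\la)^{-1}$ transposed in the second tensor
factor, and let
\begin{equation}
s(\la)=\tr_0\,L_{01}(\la)L_{02}(\la)\bar L_{03}(\la).
\end{equation}
The product $\bar L_{13}(\la)\bar L_{23}(\mu)$ is $M^{-1}$ transposed in the
third factor. Hence
\[
\tr\big(s(\la)s(\mu)\,(e\otimes f\otimes g^t)\big)
=\tr\big(M[e]M[f]M^{-1}[g]\big),
\]
and $s(\mu)s(\la)$ is expressed in the same way through $\tilde M$. Using
(\ref{conj}) again we get
\begin{equation}\label{ss}
[s(\la),s(\mu)]=p_n\Theta+O(n+1),
\end{equation}
where $\tr\big(\Theta(e\otimes f\otimes g^t)\big)$ is the trace of
\[
(\Om M_0)[e]\,M_0[f]\,M_0^{-1}[g]+M_0[e]\,(\Om M_0)[f]\,M_0^{-1}[g]
-M_0[e]\,M_0[f]\,(M_0^{-1}\Om)[g].
\]
We evaluate the three terms by (\ref{M0}), (\ref{var}) and the identity
$\tr\,P(x\otimes z)=\tr\,xz$. The result is
\begin{equation}\label{theta}
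\tr\big(\Theta(e\otimes f\otimes g^t)\big)
=\sum\tr\big(g\,(aecbf+ebafc-aebfc)\big).
\end{equation}

A tensor $\sum a\otimes b\otimes c$ is determined by the bilinear map
$(e,f)\mapsto\sum aebfc$, as one sees by taking matrix units for $e$ and $f$.
So by (\ref{theta}) the equality $\Theta=0$ means that
\[
\Om=\sum a\otimes cb\otimes I+\sum I\otimes ba\otimes c.
\]
Modulo a telescopic matrix, such an $\Om$ acts only on the first two sites.
Then (\ref{ring}) applies with $k=2$ and $\ell=3$. We conclude that
\begin{equation}\label{detect}
\Om\mbox{ is not telescopic}\quad\Longrightarrow\quad
\Theta\neq0\ \mbox{ or }\ \Sigma_3(\Om)\neq0.
\end{equation}

\section{Criterion for integrable Hamiltonian densities}

\subsection{The rank estimate}

The polynomial $p_n$ contains every monomial $\la^i\mu^{n-i}$ with $0<i<n$.
So a relation of the form (\ref{tt}) or (\ref{ss}) with a nonzero leading term
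says that the Taylor coefficients $T_1,\dots,T_{n-1}$ of the transfer matrix
satisfy
\begin{equation}\label{heis}
[T_i,T_j]=0\quad(i+j<n),\qquad[T_i,T_{n-i}]=\gamma_iX,
\end{equation}
with a matrix $X\neq0$ and numbers $\gamma_i\neq0$. We claim that for
$D\times D$ matrices (\ref{heis}) is possible only if
\begin{equation}\label{rank}
n\mbox{ is odd and }n\leq2D-1.
\end{equation}
This is akin to the known lower bound for the dimension of a faithful module of
a Heisenberg Lie algebra \cite{Bur}.

Choose a row $\alpha$ and a column $\beta$ with $\alpha X\beta\neq0$. On all
$D\times D$ matrices consider the antisymmetric form
\[
\omega(T,T')=\alpha[T,T']\beta=\tr\big((\beta\alpha T-T\beta\alpha)T'\big).
\]
Its rank is the rank of the map $T\mapsto\beta\xi-\eta\alpha$, where
$\xi=\alpha T$ and $\eta=T\beta$. The pairs $(\xi,\eta)$ lie in the hyperplane
$\xi\beta=\alpha\eta$ of ${\mathbb C}^{2D}$. The nonzero pair $(\alpha,\beta)$
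lies in this hyperplane and is sent to zero. So the rank of $\omega$ is at most
$2D-2$.

By (\ref{heis}) the $(n-1)\times(n-1)$ matrix $\omega(T_i,T_j)$ vanishes above
the antidiagonal and has no zeros on it. It is therefore nonsingular. Being
antisymmetric, it has even size, and this size is at most the rank of $\omega$.
This proves (\ref{rank}).

\subsection{The general case}

Let $H$ be a density which is not integrable. By Sect.~2.3 the series $R_H$
satisfies (\ref{lead}) with $n=n(H)$ and a non-telescopic $\Om$. By
(\ref{detect}) either the relation (\ref{ss}) or the relation (\ref{tt}) with
$\ell=3$ has a nonzero leading term. Both are relations between
$N^3\times N^3$ matrices. Now (\ref{rank}) shows that $n(H)$ is odd and
satisfies (\ref{main}).

\subsection{The bound from one periodic Hamiltonian}

Let $\ell\geq5$, and suppose that $n=n(H)$ is finite and greater than $3$.
By (\ref{tt}) and (\ref{ring}) the coefficients $T_i$ of the transfer matrix
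$t(\la)$ built from $R_H$ satisfy (\ref{heis}). All of them commute with $U$,
and $T_1={\cal H}_\ell U$. Hence $T_1,\dots,T_{n-2}$ commute with
${\cal H}_\ell$. So does $X$, which is a multiple of $[T_2,T_{n-2}]$. This step
is a finite-chain version of the double commutator argument of \cite{Hok}.

Choose a generalized eigenspace ${\cal E}$ of ${\cal H}_\ell$ on which
$X\neq0$, and let $\Pi$ be its spectral projector. In each commutator of
(\ref{heis}) at least one of the two matrices commutes with $\Pi$. Therefore
the operators $\Pi T_i\Pi$ on ${\cal E}$ again satisfy (\ref{heis}), and
(\ref{rank}) gives $n\leq2\dim{\cal E}-1$.

If ${\cal H}_\ell$ were scalar on ${\cal E}$, then $\Pi T_1\Pi$ would be a
multiple of $U\Pi$. It would commute with $\Pi T_{n-1}\Pi$, and $X$ would
vanish on ${\cal E}$. Thus ${\cal H}_\ell$ is not scalar on ${\cal E}$ and
$\dim{\cal E}\leq\nu$, which proves (\ref{jordan}).

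\subsection{The algorithm}

The coefficient of $\la^{k-1}$ in (\ref{S}) equals
$k(R^{[k]}_{23}-R^{[k]}_{12})-\Gamma_k$, where
\begin{equation}
\Gamma_k=\sum_{i=1}^{k-1}(2i-k)R^{[i]}_{12}R^{[k-i]}_{23}
+H_{23}\Lambda_k-\Lambda_kH_{12},\qquad
\Lambda_k=\sum_{i=0}^{k-1}R^{[i]}_{12}R^{[k-1-i]}_{23}.
\end{equation}
By (\ref{pi}) and (\ref{ode}) the coefficients of $R_H$ are found from the
recursion
\begin{equation}
R^{[k]}=\frac1k\,\pi(\Gamma_k),\qquad k\geq2.
\end{equation}
Combining (\ref{Slead}) with Sect.~4.2 we arrive at the criterion:
{\it $H$ is integrable if and only if}
\begin{equation}\label{test}
\Gamma_k=\pi(\Gamma_k)_{23}-\pi(\Gamma_k)_{12},\qquad k=3,5,\dots,2N^3-1.
\end{equation}

The $k$-th condition is homogeneous of degree $k$ in the entries of $H$. So
(\ref{test}) is an explicit finite system of polynomial equations for the set
of all integrable densities. To check it one needs $O(N^6)$ products
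$R^{[i]}_{12}R^{[j]}_{23}$, each costing $O(N^7)$ arithmetic operations, and
$O(N^3)$ multiplications by $H_{12}$ or $H_{23}$, each costing $O(N^8)$. The
total is $O(N^{13})$.

\section{Hamiltonian densities with a late obstruction}

All our examples have the form
\begin{equation}\label{ansatz}
H=C+B\otimes I-I\otimes B,
\end{equation}
with an $N\times N$ matrix $B$ and an $N^2\times N^2$ matrix $C$. As for the
exponential solutions of Fomin and Kirillov \cite{FK}, Eq.~(\ref{ybe}) will
reduce to the commutativity of a family of conjugate matrices. Put
\[
A=B\otimes I+I\otimes B,\qquad C(\la)=\ee^{-\la A}C\ee^{\la A},\qquad
W(\la)=\ee^{-\la A}\ee^{\la(A+C)},
\]
so that $W'=C(\la)W=WC+[W,A]$. The matrix
\begin{equation}
R(\la)=(\ee^{\la B}\otimes I)\,W(\la)\,(I\otimes\ee^{-\la B})
\end{equation}
has the density (\ref{ansatz}), and
\[
R'_{12}=\ee^{\la B_1}\big(W_{12}C_{12}+W_{12}B_1-B_2W_{12}\big)\ee^{-\la B_2}.
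\]
When this is substituted into (\ref{S}), the terms with an explicit factor
$B_i$ cancel, and we obtain
\begin{equation}\label{SW}
\ee^{-\la B_1}S_R\,\ee^{\la B_3}
=W_{12}[W_{23},C_{23}]+[W_{12},C_{23}]W_{23}+W_{12}[W_{23},C_{12}].
\end{equation}

For a constant matrix $Z$ the equation $W'=C(\la)W$ gives
\[
[W(\la),Z]=W(\la)\int_0^\la W(\sigma)^{-1}[C(\sigma),Z]\,W(\sigma)\,d\sigma,
\]
and the same holds for $W_{12}$ and $W_{23}$. So (\ref{SW}) is controlled by
the three commutators
\begin{equation}\label{three}
[C_{23}(\la),C_{23}],\qquad[C_{12}(\la),C_{23}],\qquad[C_{23}(\la),C_{12}].
\end{equation}
If they vanish identically, then $S_R=0$ and $H$ is integrable. Suppose instead
that each of them is $O(m)$, and that the sum $Z_m$ of their coefficients at
$\la^m$ is not telescopic. Then $S_R=\la^{m+1}Z_m/(m+1)+O(m+2)$, and
(\ref{Slead}) and (\ref{crit}) give
\begin{equation}\label{nm}
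n(H)=m+2.
\end{equation}

\subsection{Obstruction of quadratic order}

Let $N\geq4$. Split $V=V'\oplus V''$ with dimensions $d'=\lfloor N/2\rfloor$
and $d''=N-d'$, and put $D=d'd''=\lfloor N^2/4\rfloor$. Let $B$ be diagonal,
with the eigenvalues $0,1,\dots,d'-1$ on $V'$ and $0,d',\dots,(d''-1)d'$ on
$V''$. Then the restriction of $A$ to $V'\otimes V''$ has the simple
eigenvalues $0,1,\dots,D-1$. Denote by $E_{i,j}$, $0\leq i,j<D$, the matrix
units in the corresponding eigenbasis, extended by zero to the other three
summands of $V\otimes V$. Take
\begin{equation}
C=\sum_{j=2}^{D-1}(E_{j,0}+c_jE_{1,j}),\qquad
c_j=\frac1{\theta_j}\prod_{\substack{2\leq i<D\\ i\neq j}}
\frac1{\theta_j^2-\theta_i^2},\qquad\theta_j=j-\frac12.
\end{equation}

The last two commutators in (\ref{three}) vanish, because on the middle site
one factor is supported on $V''$ and the other on $V'$. For the first one we
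find
\[
[C(\la),C]=\sum_jc_j\big(\ee^{(j-1)\la}-\ee^{-j\la}\big)E_{1,0}
=2\ee^{-\la/2}\sum_jc_j\sinh(\theta_j\la)\,E_{1,0}.
\]
Apply the Lagrange interpolation formula at the $D-2$ distinct points
$\theta_j^2$. It shows that $\sum_jc_j\theta_j^{2r+1}$ is zero for
$0\leq r<D-3$ and equals $1$ for $r=D-3$. Hence
\begin{equation}
[C(\la),C]=\frac{2\la^{2D-5}}{(2D-5)!}\,E_{1,0}+O(2D-4).
\end{equation}

The matrix $I\otimes E_{1,0}$ is not telescopic. Indeed,
$\Sigma_3(I\otimes E_{1,0})$ acts on $V'\otimes V''\otimes V''$ as
$E_{1,0}\otimes I\neq0$. So (\ref{nm}) gives $n(H)=2D-3$, which is
(\ref{lower}).

\subsection{The degree of defining equations}

Now let $N\geq2$ and let $e_{i,j}$ be the $N\times N$ matrix units. Take
\begin{equation}\label{family}
C=b_0\,q\otimes q,\qquad q=e_{1,N},\qquad B=\sum_{i=1}^{N-1}b_i\,e_{i+1,i}.
\end{equation}
The density (\ref{ansatz}) is linear in $b_0,\dots,b_{N-1}$. Here
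$C(\la)=b_0\,q(\la)\otimes q(\la)$ with $q(\la)=\ee^{-\la B}q\,\ee^{\la B}$,
and
\[
q(\la)\,q=\varphi(\la)\,\ee^{-\la B}q,\qquad
q\,q(\la)=\varphi(-\la)\,q\,\ee^{\la B},\qquad
\varphi(\la)=\frac{b_1\cdots b_{N-1}}{(N-1)!}\,\la^{N-1}.
\]
If $b_0b_1\cdots b_{N-1}=0$, all the commutators (\ref{three}) vanish and $H$
is integrable.

If $b_0b_1\cdots b_{N-1}\neq0$, then
\[
[q(\la),q]=\varphi(\la)\big(\ee^{-\la B}q+(-1)^Nq\,\ee^{\la B}\big)
=\la^mz+O(m+1),\qquad z\neq0.
\]
For even $N$ we have $m=N-1$ and $z$ is proportional to $q$. For odd $N$ we
have $m=N$ and $z$ is proportional to $Bq+qB$. The first commutator in
(\ref{three}) is $O(m+1)$, since
\[
[C(\la),C]=b_0^2\big([q(\la),q]\otimes q(\la)q+q\,q(\la)\otimes[q(\la),q]\big).
\]
Each of the other two equals $b_0^2\la^m\,q\otimes z\otimes q+O(m+1)$. The
nonzero matrix $q\otimes z\otimes q$ is annihilated by $\pi$, so it is not
telescopic. By (\ref{nm}),
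\begin{equation}\label{linear}
n(H)=N+1\quad(N\mbox{ even}),\qquad n(H)=N+2\quad(N\mbox{ odd}).
\end{equation}

Thus a member of the family (\ref{family}) is integrable exactly when
$b_0b_1\cdots b_{N-1}=0$. A polynomial which vanishes on all integrable
densities becomes divisible by this product when restricted to the family. If
its degree is less than $N$, it vanishes on the whole family, including the
members which are not integrable. This completes the proof of the third
statement of Sect.~1.

By (\ref{linear}) every odd number $n\geq3$ is a value of $n(H)$. So for
complex densities of unrestricted size no condition of odd order follows from
the preceding ones, and for this class the question of \cite{Zh} has a negative
answer. The sufficiency of (\ref{resh}) found in \cite{Bib} for $N=2$ fails for
every $N\geq3$. For instance, the $9\times9$ density
\begin{equation}
H=e_{1,3}\otimes e_{1,3}+(e_{2,1}+e_{3,2})\otimes I-I\otimes(e_{2,1}+e_{3,2})
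\end{equation}
satisfies (\ref{resh}) with $K=(e_{2,3}-e_{1,2})\otimes(e_{2,3}-e_{1,2})$ and
has $n(H)=5$.

\section{Conclusion}

The finite system (\ref{test}) is necessary and sufficient for the
integrability of an arbitrary complex Hamiltonian density. When it holds,
Eq.~(\ref{ode}) produces the $R$-matrix, so no closed form has to be guessed.
For $N\geq4$ the largest finite value $n_{\max}(N)$ of $n(H)$ satisfies
\[
2\lfloor N^2/4\rfloor-3\leq n_{\max}(N)\leq2N^3-1.
\]
We have not determined the exact exponent of its growth.

As in \cite{Bib}, integrability here is a property of the density. The term
$B\otimes I-I\otimes B$ in our examples drops out of ${\cal H}_\ell$, and
without it they are integrable. The lower bounds therefore concern the problem
with a prescribed $R'(0)$. If only ${\cal H}_\ell$ is prescribed, one may apply
(\ref{test}) to $H+B\otimes I-I\otimes B$ and obtain a finite polynomial system
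for the unknown matrix $B$.

\end{document}
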